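\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{\Large\bf A proof by exchange of two columns of the relation between
sub-unitary random matrices and the zeros of a Gaussian power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester and Ipsen showed that if one column of an $N\times N$ Haar unitary matrix is multiplied by
$1/(\mu\sqrt N)$, the eigenvalues converge to the zeros of $1/\mu-\sum_{j\ge1}c_jz^j$, where the $c_j$ are
independent standard complex Gaussians. We give a short proof which uses no property of Haar measure
other than its invariance. The eigenvalues are determined by a diagonal entry of the resolvent. Up to a quadratic error,
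exchanging two columns turns this into an off-diagonal entry, and off-diagonal entries are asymptotically
Gaussian by symmetry. We also derive the Forrester--Ipsen formula for the $k$-point correlation,
for every $k$, directly from the power series.
\end{abstract}

\section{Introduction}
The limiting complex Kac polynomial is the power series whose coefficients are independent standard complex Gaussians.
Peres and Vir\'ag \cite{PV05} found that its zeros in the unit disk $\D$ are determinantal, with kernel
$\pi^{-1}(1-z\bar w)^{-2}$. The same kernel describes the eigenvalues of a large Haar unitary matrix
with its first row and column removed \cite{ZS00}. Krishnapur \cite{Kr09} explained the coincidence by obtaining the series
itself as a limit of functions built from the matrix.

Fixing the constant term gives the series
\begin{equation}\label{f}
f_u(z)=u-\sum_{j=1}^\infty c_jz^j,\qquad u\in\mathbb C,
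\end{equation}
where here and below the $c_j$ are independent standard complex Gaussians. In the variable $1/z$, and with $u=1/\mu$, it
arose in Tao's study of outliers \cite{Ta13}. The main theorem of Forrester and Ipsen \cite[Prop.~1]{FI19} is that
its zeros are the limiting eigenvalues of
\begin{equation}\label{UA}
UA,\qquad U\in U(N)\ \text{Haar distributed},\qquad A={\rm diag}\,(a,1,\dots,1),\qquad a=u/\sqrt N.
\end{equation}
Fyodorov \cite{Fy01} had computed the correlations of this ensemble for finite $N$, and their limit gave the correlations
of the zeros \cite[Prop.~3]{FI19}. For the moduli of the zeros, see \cite{FKP24}.

We know of three proofs of the convergence. The original one rests on Krishnapur's lemma
\cite[Lemma 10]{Kr09} that the variables $\sqrt N(U^m)_{11}$, $m\ge1$, are asymptotically independent Gaussians. That lemma is
proved by the method of moments and Weingarten calculus, and tightness has to be treated separately. (Coefficientwise convergence of
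the Blaschke product of the eigenvalues is already a case of \cite[Thm.~5]{Kr09}.) Fares \cite{Fa25}
quotes the same lemma, and proves tightness from the fourth moments of the eigenvector entries and the
formula $\E|{\rm Tr}\,U^m|^2=\min(m,N)$. Li, Liu and Najnudel \cite{LLN26} treat all circular $\beta$ ensembles, which we do not.
They use CMV matrix models, the law of the Verblunsky coefficients, and a martingale limit for the reversed orthogonal polynomials.

The proof given here, that of Proposition \ref{P1}, needs none of these inputs and quotes no result of random matrix theory.
A single resolvent identity, (\ref{key}) below, gives both Gaussianity and tightness. The reduction to a resolvent entry is standard;
we use the form found in \cite{DR22,Fa25}. The passage from functions to zeros is also standard.
The step for which we know no precedent is the use of an exchange of columns to compare diagonal with off-diagonal entries.

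Section \ref{S3} is not needed for Proposition \ref{P1}. In it we obtain the correlation formula without the
eigenvalue density of $UA$. A direct calculation was made in \cite{FI19} for $k=1$ and, with computer algebra, for $k=2$.
We handle all $k$ by carrying the Blaschke product argument of Peres and Vir\'ag over to a nonzero mean.

\section{The eigenvalues of $UA$ for large $N$}\label{S2}
Zeros and eigenvalues are counted with multiplicity. Convergence of point processes means convergence in distribution of
their counting measures, in the vague topology on $\D$. For $0<r<1$ and $h(z)=\sum h_mz^m$ put
$$
\|h\|_r=\sum_m|h_m|r^m .
$$
This norm is submultiplicative, and it bounds $|h(z)|$ for $|z|\le r$.

\begin{prop}\label{P1}
Fix $u\in\mathbb C$. As $N\to\infty$, the eigenvalues in $\D$ of the matrix (\ref{UA}) converge, as a point process,
to the zeros of $f_u$.
\end{prop}

\begin{proof}
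The matrix $V=U^\dagger$ is Haar distributed. For $z\in\D$ put
$$
H(z)=(I-zV)^{-1}-I=\sum_{m\ge1}z^mV^m .
$$
Since $UA-zI=U\big(I-zV-(1-a)\e_1\e_1^T\big)$, the formula for the determinant of a rank one perturbation gives
$$
\det(UA-zI)=\det(U-zI)\,\big(a-(1-a)H_{11}(z)\big).
$$
The first factor has no zeros in $\D$. The eigenvalues in $\D$ are therefore the zeros of
\begin{equation}\label{FN}
F_N(z)=u-(1-a)\sqrt N\,H_{11}(z).
\end{equation}

\smallskip\noindent
{\it Exchanging two columns.} Let $\tilde V$ be $V$ with its first two columns exchanged, and define $\tilde H$ from $\tilde V$
as $H$ was defined from $V$. Then $\tilde V$ is Haar distributed, and $V-\tilde V=V\mathbf d\mathbf d^T$ with $\mathbf d=\e_1-\e_2$.
The resolvent identity reads
$$
H-\tilde H=(I-zV)^{-1}z(V-\tilde V)(I-z\tilde V)^{-1}=H\mathbf d\mathbf d^T(I+\tilde H).
$$
Its $(1,2)$ entry rearranges to
\begin{equation}\label{key}
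H_{11}=\tilde H_{12}+(H_{11}-H_{12})(\tilde H_{12}-\tilde H_{22}).
\end{equation}

\smallskip\noindent
{\it The product in (\ref{key}) is negligible.} Conjugation by permutation matrices shows that the diagonal entries of $V^m$ and $\tilde V^m$
all have one law, and likewise the off-diagonal entries. The first row of $V^m$ is a unit vector, so
\begin{equation}\label{off}
\E|(V^m)_{12}|^2\le\frac1{N-1}\qquad\text{for all }m.
\end{equation}
The Taylor coefficients $\varepsilon_m$ of $\tilde H_{12}-\tilde H_{22}$ satisfy $\varepsilon_0=0$ and $|\varepsilon_m|\le2$. Taking the coefficient of
$z^m$ in (\ref{key}) thus gives
$$
|(V^m)_{11}|\le|(\tilde V^m)_{12}|+2\sum_{j=1}^{m-1}\big(|(V^j)_{11}|+|(V^j)_{12}|\big).
$$
By (\ref{off}) and induction, for each fixed $m\ge1$,
\begin{equation}\label{diag}
\E|(V^m)_{11}|=O(N^{-1/2}),\qquad\text{and hence}\qquad\E|\varepsilon_m|=O(N^{-1/2}).
\end{equation}
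Fix $r<1$ and choose $M$ with $2\sum_{m>M}r^m\le\frac12$. As $\|H_{ij}\|_r\le r/(1-r)$, (\ref{key}) implies
$$
\|H_{11}\|_r\le\|\tilde H_{12}\|_r+\frac12\big(\|H_{11}\|_r+\|H_{12}\|_r\big)+\frac{2r}{1-r}\sum_{m=1}^M|\varepsilon_m|.
$$
Move $\frac12\|H_{11}\|_r$ to the left. Every term remaining on the right has expectation $O(N^{-1/2})$, by (\ref{off}) and (\ref{diag}). Thus
\begin{equation}\label{norm}
\E\|H_{11}\|_r+\E\|H_{12}\|_r=O(N^{-1/2}).
\end{equation}
By Markov's inequality, each factor of the product in (\ref{key}) has norm $O(N^{-1/2})$ in probability. It follows that
\begin{equation}\label{close}
\sqrt N\,\|H_{11}-\tilde H_{12}\|_r\to0\quad\text{in probability.}
\end{equation}

\smallskip\noindent
{\it The off-diagonal entry is asymptotically Gaussian.} Conjugating $V$ by an independent Haar element of the subgroup fixing $\e_1$
preserves its law, and replaces $\e_2$ in $\e_1^TH\e_2$ by a uniform unit vector orthogonal to $\e_1$. So $H_{12}$, and hence $\tilde H_{12}$,
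has the law of the random function
$$
\frac1{|\mathbf g|}\sum_{m\ge1}\gamma_mz^m,\qquad\gamma_m=\e_1^TV^m\mathbf g,\qquad\mathbf g=(0,g_2,\dots,g_N)^T,
$$
where the $g_j$ are standard complex Gaussians, independent of each other and of $V$. Here $|\mathbf g|^2/N\to1$ in probability.
Given $V$, the $\gamma_m$ are centred and jointly complex Gaussian, with
$$
\E(\gamma_m\bar\gamma_n\mid V)=(V^{m-n})_{11}-(V^m)_{11}\overline{(V^n)_{11}} .
$$
By (\ref{diag}) this tends to $\delta_{mn}$ in probability. Bounded convergence of the conditional characteristic functions shows that
$(\gamma_1,\dots,\gamma_n)$ tends in distribution to $(c_1,\dots,c_n)$ for each $n$. The tails are small uniformly in $N$, since
$\E\sum_{m>n}|\gamma_m|r^m\le r^{n+1}/(1-r)$. Therefore $\sqrt N\tilde H_{12}$ tends in distribution to $\sum_{m\ge1} c_mz^m$, in the topology
of locally uniform convergence on $\D$.

\smallskip
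By (\ref{FN}) and (\ref{close}), $F_N\to f_u$ in the same sense. By Hurwitz's theorem, the map from an analytic function to the counting
measure of its zeros is continuous at every function which is not identically zero. Almost surely $f_u$ is such a function, and the
result follows.
\end{proof}

\begin{remark}
For $u=0$ the eigenvalues of $UA$ are $0$ together with those of the truncation of $U$, so the relation with the Kac series is included.
With $\mathbf g$ and the $c_j$ real, the proof applies unchanged to Haar orthogonal matrices, a case stated in \cite{Fo22}.
\end{remark}

\section{Correlations for the zeros of the limiting series}\label{S3}
\subsection{Conditioning on $k$ zeros}
Let $z_1,\dots,z_k$ be distinct nonzero points of $\D$. Write
$$
t=|u|^2,\qquad x=\prod_{i=1}^k|z_i|^2,\qquad\kappa(y)=\frac y{1-y},
$$
so that $f_u$ has mean $u$ and covariance $\kappa(z\bar w)$. We need Cauchy's determinant
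\begin{equation}\label{C}
C=\det\Big[\frac1{1-z_iw_j}\Big]_{i,j=1}^k=\frac{\prod_{i<j}(z_i-z_j)(w_i-w_j)}{\prod_{i,j}(1-z_iw_j)},
\end{equation}
where $w_j=\bar z_j$ unless stated otherwise. A {\it matching} is a possibly empty set $P$ of pairs $(i,j)\in\{1,\dots,k\}^2$,
no two with the same first index and no two with the same second index. Put $\kappa_P=\prod_{(i,j)\in P}\kappa(z_iw_j)$.

We use the Kac--Rice formula in the following form \cite[Thm.~6.2]{AW09}. Let $Z$ be a Gaussian field with $C^1$ paths, from an open subset of
$\mathbb R^d$ to $\mathbb R^d$. Suppose that each $Z(y)$ has a nondegenerate density $p_y$, and that almost surely $\det Z'\ne0$ at every zero of $Z$.
Then the zeros of $Z$ have intensity $p_y(0)\,\E\big(|\det Z'(y)|\,\big|\,Z(y)=0\big)$.

\begin{prop}\label{P2}
The $k$-point correlation function of the zeros of $f_u$ in $\D\setminus\{0\}$ is
\begin{equation}\label{rho1}
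\rho_{(k)}(z_1,\dots,z_k)=\frac{e^{t-t/x}}{\pi^kx}\,C\sum_P\Big(\frac tx\Big)^{k-|P|}\kappa_P ,
\end{equation}
where the sum is over all matchings.
\end{prop}

\begin{proof}
Take $Z=(f_u(z_1),\dots,f_u(z_k))$. Its real Jacobian is $\prod_i|f_u'(z_i)|^2$, and its covariance matrix has determinant $xC>0$.
A multiple zero of $f_u$ in $\D\setminus\{0\}$ requires $c_1$ to be one of the countably many critical values of
$(u-\sum_{j\ge2}c_jz^j)/z$, which has probability zero. So the Kac--Rice formula applies.

Let $0<|\zeta|<1$ and $b_\zeta(z)=(z-\zeta)/(1-\bar\zeta z)$. Given $f_u(\zeta)=0$, the mean and covariance of $f_u$ are
$$
u-u\,\frac{\kappa(z\bar\zeta)}{\kappa(|\zeta|^2)}=b_\zeta(z)\,u_1,\qquad
\kappa(z\bar w)-\frac{\kappa(z\bar\zeta)\kappa(\zeta\bar w)}{\kappa(|\zeta|^2)}=b_\zeta(z)\overline{b_\zeta(w)}\,\kappa(z\bar w),
$$
where $u_1=u/b_\zeta(0)$. The conditioned function thus has the law of $b_\zeta f_{u_1}$. Moreover, the exponent in the density of $f_u(\zeta)$ at $0$ is
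$-|u|^2/\kappa(|\zeta|^2)=|u|^2-|u_1|^2$.

Apply this at $z_1,\dots,z_k$ in turn, and put $B=\prod_ib_{z_i}$ and $v=u/B(0)$, so that $|v|^2=t/x$.
Given $Z=0$, the function $f_u$ has the law of $Bf_v$, whose derivative at $z_i$ is $B'(z_i)f_v(z_i)$.
The exponents telescope, so the density of $Z$ at $0$ is $e^{t-t/x}/(\pi^kxC)$. Since $\prod_i|B'(z_i)|=C$ by (\ref{C}), we obtain
$$
\rho_{(k)}(z_1,\dots,z_k)=\frac{e^{t-t/x}}{\pi^kx}\,C\;\E\prod_{i=1}^k|f_v(z_i)|^2 .
$$
By Wick's formula the expectation is $\sum_P|v|^{2(k-|P|)}\kappa_P$.
\end{proof}

\subsection{The Forrester--Ipsen form of the $k$-point correlation}
The formula of \cite{FI19} involves the coefficients of the polynomial
\begin{equation}\label{Q}
Q(s)=\sum_{l=0}^kQ_ls^l=\det\Big[\frac s{1-z_iw_j}+\frac{z_iw_j}{(1-z_iw_j)^2}\Big]_{i,j=1}^k
=\prod_{i=1}^k\Big(s+z_i\frac\partial{\partial z_i}\Big)C ,
\end{equation}
the derivatives being taken with the $w_j$ fixed. The link with (\ref{rho1}) is the next identity. At $s=0$ and at $s=1$ it is
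Borchardt's identity, which plays the corresponding role in \cite{PV05}. Comparison of poles is a familiar way to prove such identities; cf.~\cite{IKO05}.

\begin{prop}\label{P3}
Let $(s)_n=s(s+1)\cdots(s+n-1)$. As rational functions of independent variables $z_i,w_j$,
\begin{equation}\label{Bor}
\frac{Q(s)}C=\sum_P(s)_{k-|P|}\,\kappa_P .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$, both sides being $1$ for $k=0$. Regard them as functions of $z_1$, with the other variables generic.
By (\ref{C}), the zeros of $C$ are simple and lie at $z_2,\dots,z_k$, where $Q(s)$ also vanishes. At infinity $C$ has exact order $1/z_1$,
while $Q(s)=O(1/z_1)$. So both sides are bounded at infinity, and can have poles only at the points $1/w_j$.

Expand the two determinants along the first row, and on the right separate the matchings containing $(1,j)$. This shows that near $1/w_j$
each side equals $R/(1-z_1w_j)+O(1)$, where $R$ is that same side with $z_1$ and $w_j$ omitted. By induction the poles cancel in the difference.
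By Liouville's theorem the difference is independent of $z_1$, and by symmetry it is independent of every $z_i$.

Now replace each $z_i$ by $\delta z_i$ and let $\delta\to0$. The right side tends to $(s)_k$. The lowest order term of $C$ is a multiple
of $\prod_{i<j}(z_i-z_j)$, in each monomial of which the exponents are $0,\dots,k-1$ in some order. The operator in (\ref{Q}) preserves degrees and multiplies
this term by $(s)_k$. Hence the left side also tends to $(s)_k$.
\end{proof}

\begin{prop}\label{P4}
Let $u=1/\mu\ne0$. The zeros of $f_u$ have $k$-point correlation function
\begin{equation}\label{rho2}
\rho_{(k)}(z_1,\dots,z_k)=\frac{e^{1/|\mu|^2}}{\pi^k}\sum_{l=0}^kQ_l\,\Big(\frac d{dx}\,x\Big)^l
\Big(\frac1x\,e^{-1/(|\mu|^2x)}\Big)\Big|_{x=\prod_i|z_i|^2}.
\end{equation}
The $k$-point correlation measures of the eigenvalues of $UA$ converge vaguely on $\D^k$ to the measure with this density.
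\end{prop}

\begin{proof}
Let $\Theta$ be the operator $h\mapsto(xh)'$, and let $h_n(x)=x^{-1}(t/x)^ne^{-t/x}$. Then $(\Theta+n)h_n=h_{n+1}$, so $(\Theta)_nh_0=h_n$.
Substituting $\Theta$ for $s$ in (\ref{Bor}) gives
$$
\sum_{l=0}^kQ_l\,\Theta^lh_0=C\sum_P\kappa_P\,h_{k-|P|}.
$$
Thus (\ref{rho2}) is the same as (\ref{rho1}).

Let $n_N(r)$ be the number of eigenvalues with $|z|\le r$. For $r<R<1$, Jensen's formula gives
$$
(R/r)^{n_N(r)}\le\|F_N\|_R/|u| .
$$
By (\ref{norm}) the right side has expectation bounded in $N$, so $n_N(r)^k$ is uniformly integrable. Now sum a continuous, compactly supported
function on $\D^k$ over all $k$-tuples of eigenvalues with distinct indices. By Proposition \ref{P1} the sum converges in distribution to the
corresponding sum over zeros of $f_u$. It is bounded by a constant times $n_N(r)^k$ for some $r<1$, so its expectation converges too.
\end{proof}

\begin{remark}
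As observed in \cite{FI19}, Fyodorov's formula \cite{Fy01} shows that the convergence is also pointwise. For $x>|a|^2$ that formula
is (\ref{rho2}) with the entries of $C$ in (\ref{Q}) replaced by $\sum_{n=0}^{N-1}(z_iw_j)^n$, and $e^{t-t/x}$ replaced by
$\big((1-|a|^2/x)/(1-|a|^2)\big)^{N-1}$. Each converges, with its derivatives, to the expression it replaces.
We have neither used nor reproved the finite $N$ formula.
\end{remark}

\begin{remark}
For $u=0$, (\ref{rho1}) and (\ref{Bor}) give $\rho_{(k)}=Q(0)/(\pi^kx)=\pi^{-k}\det[(1-z_i\bar z_j)^{-2}]$, which is the theorem of \cite{PV05}.
\end{remark}

\end{document}
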